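\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsfonts,enumerate}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\del}{\partial}
\newcommand{\dM}{{\partial M}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Bad}{B^{\mathrm{ad}}}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{add}[thm]{Addendum}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{stase}[thm]{Standard Setup}
\newtheorem{facts}[thm]{Facts}

\begin{document}

\title[Elliptic Boundary Conditions]
{Elliptic Boundary Conditions for Operators of First Order: A Short Proof}
\author{Claude}
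\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ar and Ballmann showed that the elliptic boundary conditions for a boundary symmetric
operator of first order are graphs, up to finite-dimensional spaces,
and that higher boundary regularity can be read off from the graph.
We give a short and selfcontained proof, including the underlying trace theorem.

On the maximal domain, multiplication by a boundary defining function gains one derivative.
This follows from interior regularity alone, and it reduces boundary regularity of every order
to integration by parts on the half-line.
We use no perturbation theory, no solution operators, and no Calder\'on projection.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Atiyah, Patodi, and Singer \cite{APS}, nonlocal boundary conditions have been
a basic tool in the index theory of first order elliptic operators.
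B\"ar and Ballmann \cite{BB} determined all boundary conditions under which such an operator
and its adjoint are regular up to the boundary, assuming a symmetry of the principal symbol.
Their main result consists of Theorem~1.12, Addendum~1.13, and Theorem~1.15 of \cite{BB}.
These are Theorem~\ref{tell}, Addendum~\ref{addbad}, and Theorem~\ref{treg} below.

Much of the proof in \cite{BB} serves to pass from a model operator $\del_t+A$ on a cylinder
to the given operator. It involves a relative bound, trace and extension estimates for
variable coefficients, a solution operator, and two auxiliary boundary value problems
on a thin collar, which are solved by perturbation.
We replace all of this by one observation about an elliptic operator $L$ of first order
and a boundary defining function $t$:
\[
  \Phi\in H^k\ \text{ and }\ L\Phi\in H^k
  \quad\Longrightarrow\quad t\Phi\in H^{k+1}.
\]
The error made in freezing the coefficients at $t=0$ is a first order operator applied to $t\Phi$,
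plus a term of order zero. It therefore lies in $H^k$, and it need not be small.

We now fix the setting, which is that of \cite{BB}.
Principal symbols are normalized by $D(f\Phi)=fD\Phi+\sigma_D(df)\Phi$,
and $D^*$ is the formal adjoint of $D$.
The domain $\dom(D_{\max})$ consists of those $\Phi\in L^2(M,E)$ for which the distribution
$D\Phi$ on the interior of $M$ is square integrable. It carries the graph norm.
One calls $D$ \emph{complete} if its compactly supported elements are dense.
Compact supports may meet the boundary, and $H^k_\loc$ means regularity up to the boundary.

\begin{stase}\label{stase}
Throughout, we are given the following data.
\begin{itemize}
\item A manifold $M$ with compact boundary and smooth volume element $\mu$.
\item An inward vector field $T$ along $\dM$. It determines the volume element
$\nu=\mu(T,\cdot)$ on $\dM$ and the conormal $\tau$ with $\tau(T)=1$.
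We regard $\xi\in T^*\dM$ as a covector of $M$ with $\xi(T)=0$.
\item An elliptic first order operator $D$ between Hermitian bundles $E$ and $F$,
with $D$ and $D^*$ complete. We put $\sigma_0:=\sigma_D(\tau)$.
\item Formally selfadjoint first order operators $A$ on $E|_\dM$ and $\tilde A$ on $F|_\dM$ with
\[
  \sigma_A(\xi)=\sigma_0^{-1}\sigma_D(\xi),\qquad
  \sigma_{\tilde A}(\xi)=\big(\sigma_D(\xi)\sigma_0^{-1}\big)^* .
\]
\end{itemize}
The existence of such \emph{adapted} operators means that these symbols are skew-Hermitian,
that is, that $D$ is \emph{boundary symmetric}.
\end{stase}

Write $H^s:=H^s(\dM,E)$, and $U^s:=U\cap H^s$ for $U\subset L^2(\dM,E)$.
Fix $a\in\R$. Let $Q_-$ and $Q_+$ be the spectral projections of $A$ for $(-\infty,a)$ and
$[a,\infty)$, and put $H^s_\pm:=Q_\pm H^s$. For integers $k\ge0$, define
\begin{align*}
  \check H^k(A)&:=H_-^{k+1/2}\oplus H_+^{k-1/2},\qquad \check H(A):=\check H^0(A),\\
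  \dom^k(D)&:=\{\Phi\in\dom(D_{\max})\mid \Phi\in H^k_\loc(M,E),\ D\Phi\in H^k_\loc(M,F)\}.
\end{align*}
A change of $a$ moves only finitely many smooth eigensections,
so $\check H^k(A)$ does not depend on $a$.
The spaces $\check H^k(-A)$ and $\check H^k(\tilde A)$ are defined in the same way.
The $L^2$-product extends to a perfect pairing of $\check H(A)$ with
$\check H(-A)=H_-^{-1/2}\oplus H_+^{1/2}$.

\begin{thm}\label{md}
In the Standard Setup~\ref{stase}, the following hold for all $k\ge0$.
\begin{enumerate}[(i)]
\item\label{md1}
The space $C^\infty_c(M,E)$ is dense in $\dom(D_{\max})$, and restriction to $\dM$
extends to a bounded map $\cR:\dom(D_{\max})\to\check H(A)$.
\item\label{md2}
$\cR(\dom^k(D))=\check H^k(A)$.
\item\label{md3}
A section $\Phi\in\dom^k(D)$ lies in $H^{k+1}_\loc(M,E)$ if and only if $\cR\Phi\in H^{k+1/2}$.
\item\label{md4}
The same is true for $D^*$ and $\tilde A$. Moreover,
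$\sigma_0^*\check H^k(\tilde A)=\check H^k(-A)$, and $\sigma_0^*$ is a homeomorphism
between these spaces.
\end{enumerate}
\end{thm}

A \emph{boundary condition} is a closed subspace $B\subset\check H(A)$.
It defines the restriction $D_{B,\max}$ of $D_{\max}$ to $\cR^{-1}(B)$.
By \eqref{md4}, the form $(\sigma_0\phi,\psi)=(\phi,\sigma_0^*\psi)$ on smooth sections extends
continuously to $\check H(A)\times\check H(\tilde A)$.
The \emph{adjoint boundary condition} $\Bad\subset\check H(\tilde A)$
is the annihilator of $B$ for this form.

\begin{definition}\label{defreg}
Let $m\ge0$ be an integer. We call $B$ \emph{$m$-regular} if, for $0\le k\le m$,
\begin{align*}
  \Phi\in\dom(D_{B,\max}),\ D\Phi\in H^k_\loc(M,F)&\ \Longrightarrow\ \Phi\in H^{k+1}_\loc(M,E),\\
  \Psi\in\dom(D^*_{\Bad,\max}),\ D^*\Psi\in H^k_\loc(M,E)&\ \Longrightarrow\ \Psi\in H^{k+1}_\loc(M,F).
\end{align*}
We call $B$ \emph{elliptic} if it is $0$-regular.
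\end{definition}

\begin{thm}\label{tell}
In the Standard Setup~\ref{stase}, a boundary condition $B$ is elliptic if and only if
\begin{equation}\label{bell}
  B=W_+\oplus\{v+gv\mid v\in V_-^{1/2}\}
\end{equation}
for data of the following kind:
\begin{enumerate}[(i)]
\item $L^2$-orthogonal splittings $H^0_\pm=V_\pm\oplus W_\pm$,
where the $W_\pm$ are finite-dimensional subspaces of $H^{1/2}$;
\item an $L^2$-bounded operator $g:V_-\to V_+$ such that
$g(V_-^{1/2})\subset V_+^{1/2}$ and $g^*(V_+^{1/2})\subset V_-^{1/2}$.
\end{enumerate}
\end{thm}

Here $a$ is arbitrary, and ellipticity does not refer to $a$.
So if such data exist for one $a\in\R$, they exist for all.

\begin{add}\label{addbad}
For $B$ as in \eqref{bell},
\begin{equation}\label{bad}
  \sigma_0^*(\Bad)=W_-\oplus\{u-g^*u\mid u\in V_+^{1/2}\}.
\end{equation}
\end{add}

\begin{thm}\label{treg}
In the Standard Setup~\ref{stase}, let $B$ be as in \eqref{bell} and let $m\ge0$ be an integer.
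Then $B$ is $m$-regular if and only if
\begin{equation}\label{mreg}
  W_\pm\subset H^{m+1/2},\quad
  g(V_-^{m+1/2})\subset V_+^{m+1/2},\quad
  g^*(V_+^{m+1/2})\subset V_-^{m+1/2}.
\end{equation}
\end{thm}

\medskip
{\sc Bibliographical Notes:}
The closest earlier work is \cite{BB} and the article \cite{BBC} of Ballmann, Br\"uning,
and Carron, which proves Theorem~\ref{tell} and the case $k=0$ of Theorem~\ref{md}
for Dirac systems with Lipschitz coefficients.
The case $k=0$ of Corollary~\ref{freeze}, for comparison with the model operator,
appears in \cite{BBC} and in \cite[Lemma~6.10]{BB}.
Comparison with the model by perturbation theory is already found in \cite{BL}.
B\"ar and Bandara \cite{BBan} removed the symmetry assumption by means of the
$H^\infty$-functional calculus and maximal regularity.
Bandara, Goffeng, and Saratchandran \cite{BGS} treat operators of any order,
starting from Seeley's Calder\'on projection.
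Tony \cite{To} develops the theory for Hilbert $C^*$-module bundles;
the spaces $\check H^k(A)$ occur there, with trace and extension estimates.
We do not address these more general settings.

Lemma~\ref{gain} is a weighted form of interior regularity,
of a kind familiar from the analysis of edge operators \cite{Ma}.
Such regularity is used in \cite[Section~5.3]{ALMP} to compare an operator with its model.
The two devices in its proof also occur, separately, in \cite{BB}:
multiplication by $t$ in an estimate for smooth sections (Lemma~5.2),
and extension by zero in the proof of density (Theorem~6.7).
Our contribution is to use the lemma for all $k$ as the only link between $D$ and the model.
As a result, the boundary condition never enters the analysis on the collar.

Identity \eqref{id2} and the extension $e^{-t|A|}\phi$ are those of \cite[Section~5]{BB};
the mode-by-mode method goes back to \cite{APS}.
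The criterion in Proposition~\ref{crit} corresponds to \cite[Lemma~7.14]{BB}
and to the notion of semiregularity in \cite{BGS}.
Subsection~\ref{susebc} condenses the duality argument of \cite{BBC} and \cite{BB}
and uses the same spaces $W_\pm$.
The $L^2$-bound in Lemma~\ref{KL} is a case of a theorem of Krein \cite{Kr} and Lax \cite{La},
and the rest of that lemma is classical interpolation.

\medskip
{\sc Prerequisites:}
We use the textbook material in Section~\ref{secpre}, the closed graph theorem,
and Hadamard's three lines theorem.
No result of the articles just mentioned is used.

\medskip
{\sc Structure of the Article:}
Sections~\ref{secfreeze} and~\ref{secmodel} contain all of the analysis at the boundary.
Theorem~\ref{md} is deduced in Section~\ref{secmax},
Theorem~\ref{tell} and Addendum~\ref{addbad} in Subsection~\ref{susebc},
and Theorem~\ref{treg} in Subsection~\ref{susereg}.

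\section{Preliminaries}\label{secpre}

\subsection{Sobolev spaces}
The operator $A$ is elliptic and formally selfadjoint on a closed manifold.
Thus $L^2(\dM,E)$ has an orthonormal basis of smooth eigensections $\phi_j$,
with only finitely many eigenvalues $\lambda_j$ in any bounded interval.
Choose $a'<a$ such that $[a',a)$ contains no eigenvalue, and replace $A$ by $A-a'$.
This operator is again adapted, and we may thus assume that \emph{$A$ is invertible and $a=0$},
with $Q_\pm$ unchanged. We make $\tilde A$ invertible in the same way.

\begin{facts}\label{facts}
See, for instance, \cite[Ch.~III]{LM} and \cite[Chs.~4 and~5]{Ta}.
\begin{enumerate}[(i)]
\item\label{f1}
The space $H^s$ consists of the distributions $\phi=\sum c_j\phi_j$ with
$\|\phi\|_s^2:=\sum|\lambda_j|^{2s}|c_j|^2<\infty$.
The $L^2$-product pairs $H^s$ perfectly with $H^{-s}$.
Smooth bundle maps are bounded between Sobolev spaces of equal order.
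\item\label{f2}
(Interior regularity) If $L$ is elliptic of order one on a manifold without boundary,
then $\Phi\in L^2_\loc$ and $L\Phi\in H^k_\loc$ imply $\Phi\in H^{k+1}_\loc$.
\item\label{f3}
A compactly supported $H^1$-section over $M$ is the $H^1$-limit of smooth sections
supported in a fixed compact set.
\end{enumerate}
\end{facts}

We often use the closed graph theorem in the following form.
If Banach spaces $X$ and $Y$ embed continuously in a third one and $X\subset Y$,
then this inclusion is bounded.

\subsection{The collar}
Identify an open collar of $\dM$ with $Z=[0,\infty)\times\dM$ so that $\del_t=T$ along $\dM$.
Identify $E$ and $F$ over $Z$ with the pull-backs of their restrictions to $\dM$.
Then $A$ and $\sigma_0$ act over $Z$, independently of $t$.
We equip $Z$ with the product measure and product metrics.
For sections supported in a fixed compact set, this changes norms only up to equivalence.
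By Fact~\ref{facts}\,\eqref{f1}, a section $\Phi\in L^2(Z)$ satisfies
\begin{equation}\label{sob}
  \Phi\in H^k(Z)\quad\Longleftrightarrow\quad
  \del_t^iA^{k-i}\Phi\in L^2(Z)\ \text{ for }0\le i\le k .
\end{equation}
Fix $\chi\in C^\infty_c([0,\infty))$ with $\chi=1$ near $0$.
We view $\chi=\chi(t)$ as a function on $M$.

\section{Freezing the coefficients}\label{secfreeze}

Let $L$ be a first order operator over $Z$ which is smooth and elliptic up to the boundary. Put
\[
  X^k(L):=\{\Phi\in H^k(Z)\mid \Phi\text{ has compact support and }L\Phi\in H^k(Z)\},
\]
where $L\Phi$ is taken in the sense of distributions on $\{t>0\}$.
This space is stable under multiplication by smooth functions.
It does not change if $L$ is followed by a bundle isomorphism.

\begin{lemma}\label{gain}
If $\Phi\in X^k(L)$, then $t\Phi\in H^{k+1}(Z)$.
\end{lemma}

\begin{proof}
Away from $t=0$, this is interior regularity.
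Using a partition of unity, we may therefore assume that $\Phi$ is supported in a small
coordinate half-ball over which the bundles are trivial,
and that $L$ extends to an elliptic operator on the full ball.

Let $k=0$. Extend $t\Phi$ and $L(t\Phi)\in L^2$ by zero to sections $u$ and $w$ on the ball.
Choose a smooth function $\eta$ with $\eta(t)=0$ for $t\le1$ and $\eta(t)=1$ for $t\ge2$.
Since $\eta(t/\eps)u$ vanishes for $t<\eps$, the equation
\[
  L\big(\eta(t/\eps)\,u\big)=\eta(t/\eps)\,w+(t/\eps)\,\eta'(t/\eps)\,\sigma_L(dt)\Phi
\]
holds on the full ball. The last term is bounded by a fixed multiple of $|\Phi|$
and is supported in $\{\eps\le t\le2\eps\}$, so it tends to $0$ in $L^2$ as $\eps\to0$.
Hence $Lu=w$ on the full ball, and $u\in H^1$ by interior regularity.

Let $k\ge1$. For each coordinate derivative $\del_i$, the commutator $[L,\del_i]$
has order at most one. Thus $\del_i\Phi\in X^{k-1}(L)$, and induction gives
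$\del_i(t\Phi)=t\,\del_i\Phi+(\del_it)\Phi\in H^k$.
\end{proof}

\begin{cor}\label{freeze}
If two such operators $L$ and $L'$ have the same principal symbol along $\dM$,
then $X^k(L)=X^k(L')$ for all $k\ge0$.
\end{cor}

\begin{proof}
The principal symbol of $L'-L$ is divisible by $t$. Hence $(L'-L)\Phi=P(t\Phi)+b\Phi$
with smooth operators $P$ of order at most one and $b$ of order zero.
For $\Phi\in X^k(L)$, both terms lie in $H^k(Z)$ by Lemma~\ref{gain}.
So $X^k(L)\subset X^k(L')$, and the roles can be reversed.
\end{proof}

\section{The model operator}\label{secmodel}

Let $L_A:=\del_t+A$. Along $\dM$ it has the principal symbol of $\sigma_0^{-1}D$.
Since its coefficients do not depend on $t$, it is elliptic on all of $Z$.

If $\Phi\in X^0(L_A)$, then $\del_t\Phi=L_A\Phi-A\Phi$ lies in $L^2([0,\infty),H^{-1})$.
So $\Phi$ is a continuous curve in $H^{-1}$, and we define $\cR\Phi:=\Phi(0)$.
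This value does not depend on $A$, it is the restriction to $\dM$ if $\Phi$ is smooth,
and it is compatible with $t$-independent bundle isomorphisms.

\begin{prop}\label{model}
For all $k\ge0$, we have:
\begin{enumerate}[(i)]
\item\label{m1}
$\cR(X^k(L_A))=\check H^k(A)$, and $\cR:X^0(L_A)\to\check H(A)$ is bounded for the graph norm.
\item\label{m2}
A section $\Phi\in X^k(L_A)$ lies in $H^{k+1}(Z)$ if and only if $\cR\Phi\in H^{k+1/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Phi=\sum f_j(t)\phi_j\in X^k(L_A)$. Then $L_A\Phi=\sum h_j(t)\phi_j$ with
$h_j=f_j'+\lambda_jf_j$. In particular, $f_j\in H^1(0,\infty)$.
With norms taken in $L^2(0,\infty)$, \eqref{sob} gives
\begin{equation}\label{sum}
  \sum\lambda_j^{2k}\big(\|f_j\|^2+\|h_j\|^2\big)<\infty .
\end{equation}
Integration by parts gives $|f_j(0)|^2=-2\Re(f_j',f_j)$, which we write in two ways:
\begin{align}
  |f_j(0)|^2&=2\lambda_j\|f_j\|^2-2\Re(h_j,f_j),\label{id1}\\
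  \|h_j\|^2+\lambda_j|f_j(0)|^2&=\|f_j'\|^2+\lambda_j^2\|f_j\|^2 .\label{id2}
\end{align}

\eqref{m1} Since the $|\lambda_j|$ are bounded away from $0$, \eqref{id1} yields
\[
  |\lambda_j|^{-1}|f_j(0)|^2\le c\,\big(\|f_j\|^2+\|h_j\|^2\big)
\]
with $c$ independent of $j$ and $\Phi$.
For $\lambda_j<0$, \eqref{id2} yields $|\lambda_j|\,|f_j(0)|^2\le\|h_j\|^2$.
Multiply these inequalities by $\lambda_j^{2k}$ and sum.
Then $\|\cR\Phi\|_{k-1/2}^2$ and $\|Q_-\cR\Phi\|_{k+1/2}^2$ are bounded by a constant times
the sum in \eqref{sum}. This proves $\cR\Phi\in\check H^k(A)$ and the boundedness.

For surjectivity, let $\phi=\sum c_j\phi_j\in H^{l-1/2}$ and $0\le i\le l$. Then
\[
  \big\|\del_t^iA^{l-i}e^{-t|A|}\phi\big\|_{L^2(Z)}^2
  =\sum\lambda_j^{2l}|c_j|^2\int_0^\infty e^{-2t|\lambda_j|}\,dt
  =\tfrac12\|\phi\|_{l-1/2}^2,
\]
so $e^{-t|A|}\phi\in H^l(Z)$.
Given $\phi\in\check H^k(A)$, it follows that $U_\pm:=e^{-t|A|}Q_\pm\phi$ satisfy
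$U_-\in H^{k+1}(Z)$ and $U_+\in H^k(Z)$. Moreover, $L_AU_+=0$.
Hence $\chi(U_-+U_+)$ lies in $X^k(L_A)$, and its trace is $\phi$.

\eqref{m2} Multiply \eqref{id2} by $\lambda_j^{2k}$ and sum.
The terms $\lambda_j^{2k+1}|f_j(0)|^2$ with $\lambda_j<0$ are summable by \eqref{m1}.
In view of \eqref{sum}, we find that $\cR\Phi\in H^{k+1/2}$ if and only if
$\del_tA^k\Phi$ and $A^{k+1}\Phi$ lie in $L^2(Z)$.
This holds if $\Phi\in H^{k+1}(Z)$. Conversely, if $A^{k+1}\Phi\in L^2(Z)$, then
\[
  \del_t^{i+1}A^{k-i}\Phi=\del_t^iA^{k-i}L_A\Phi-\del_t^iA^{k+1-i}\Phi
\]
lies in $L^2(Z)$ for $i=0,\dots,k$, by induction on $i$. So $\Phi\in H^{k+1}(Z)$ by \eqref{sob}.
\end{proof}

\section{The maximal domain}\label{secmax}

\begin{proof}[Proof of Theorem~\ref{md}]
By Corollary~\ref{freeze},
\[
  X^k(D)=X^k(\sigma_0^{-1}D)=X^k(L_A).
\]
Multiplication by $\chi$ maps $\dom^k(D)$ into this space,
and extension by zero maps this space into $\dom^k(D)$.
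Define $\cR\Phi:=\cR(\chi\Phi)$ for $\Phi\in\dom(D_{\max})$.
If $\Phi\in\dom^k(D)$, then $(1-\chi)\Phi\in H^{k+1}_\loc(M,E)$ by interior regularity.
So \eqref{md2} and \eqref{md3} follow from Proposition~\ref{model}.

\eqref{md1} On the sections in $X^0(D)$ which vanish outside the support of $\chi$,
the graph norms of $D$ and $L_A$ are both complete and dominate the $L^2$-norm.
They are equivalent by the closed graph theorem. Hence $\cR$ is bounded.

Since $D$ is complete, it suffices to approximate a compactly supported $\Phi\in\dom(D_{\max})$.
By Fact~\ref{facts}\,\eqref{f3}, we may use compactly supported $H^1$-sections to do so.
The section $(1-\chi)\Phi$ is already of this kind.
So are the partial sums of $\chi\Phi=\sum f_j\phi_j$.
They converge to $\chi\Phi$ in the graph norm of $L_A$, hence in that of $D$.

\eqref{md4} We have $\sigma_{D^*}=-\sigma_D^*$, so
$\sigma_{D^*}(\tau)^{-1}\sigma_{D^*}(\xi)=\sigma_{\tilde A}(\xi)$.
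Thus everything above applies to $D^*$ and $\tilde A$.
On the other hand, $\sigma_A(\xi)$ is skew-Hermitian. For $s\in\R$ and $\xi\in T^*\dM$, this gives
\[
  \sigma_{D^*}(s\tau+\xi)\,(\sigma_0^*)^{-1}=-(s+\sigma_A(\xi))^*=-(s-\sigma_A(\xi)).
\]
So $-D^*\circ(\sigma_0^*)^{-1}$ and $L_{-A}$ have the same principal symbol along $\dM$,
and Corollary~\ref{freeze} yields $\sigma_0^*X^k(D^*)=X^k(L_{-A})$.
Taking traces, we get $\sigma_0^*\check H^k(\tilde A)=\check H^k(-A)$.
Continuity in both directions follows from the closed graph theorem.
\end{proof}

\begin{remark}
By \eqref{md1} and \eqref{md4}, Green's formula
\[
  (D\Phi,\Psi)_{L^2(M)}-(\Phi,D^*\Psi)_{L^2(M)}=-(\cR\Phi,\sigma_0^*\cR\Psi)
\]
extends from compactly supported smooth sections to the maximal domains.
The Hilbert space adjoint of $D_{B,\max}$ is a restriction of $D^*_{\max}$,
and $\cR$ maps $\dom(D_{B,\max})$ onto $B$. Hence this adjoint is $D^*_{\Bad,\max}$.
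\end{remark}

\section{Boundary value problems}

\subsection{Boundary conditions}
Let $B$ be a boundary condition and put $C:=\sigma_0^*(\Bad)$.
By Theorem~\ref{md}\,\eqref{md4}, $C$ is the annihilator of $B$ in $\check H(-A)$.
Since $B$ is closed, it is in turn the annihilator of $C$ in $\check H(A)$.
Replacing $A$ by $-A$ therefore exchanges the roles of $B$ and $C$, and of $Q_-$ and $Q_+$.

\begin{prop}\label{crit}
The boundary condition $B$ is $m$-regular if and only if, for $0\le k\le m$,
\begin{align}
  \phi\in B,\ Q_-\phi\in H^{k+1/2}&\ \Longrightarrow\ \phi\in H^{k+1/2},\label{cB}\\
  \psi\in C,\ Q_+\psi\in H^{k+1/2}&\ \Longrightarrow\ \psi\in H^{k+1/2}.\label{cC}
\end{align}
In particular, $B$ is elliptic if and only if $B$ and $C$ are contained in $H^{1/2}$.
\end{prop}

\begin{proof}
Compare the first implication in Definition~\ref{defreg} with \eqref{cB}.
Suppose that $k=0$, or that both hold for $k-1$.
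Then, for $k$, the former need only be tested on $\Phi\in\dom^k(D)$
and the latter only on $\phi\in\check H^k(A)$.
By Theorem~\ref{md}\,\eqref{md2} and \eqref{md3}, each of them says that
$B\cap\check H^k(A)\subset H^{k+1/2}$.
Induction on $k$ shows that one holds for all $k\le m$ if and only if the other does.
By Theorem~\ref{md}\,\eqref{md4}, the same argument matches the second implication
in Definition~\ref{defreg} with \eqref{cC}.
\end{proof}

\subsection{Elliptic boundary conditions}\label{susebc}

\begin{proof}[Proof of Theorem~\ref{tell} and Addendum~\ref{addbad}]
Suppose first that $B$ has the form \eqref{bell}.
Let $\psi=\psi_-+u$ with $\psi_-\in H_-^{-1/2}$ and $u\in H_+^{1/2}$.
Then $\psi$ annihilates $W_+$ if and only if $u\in V_+^{1/2}$. In that case
\[
  (v+gv,\psi)=(v,\psi_-+g^*u)\qquad\text{for all }v\in V_-^{1/2}.
\]
Now $V_-^{1/2}$ is the annihilator in $H_-^{1/2}$ of the finite-dimensional space $W_-$,
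so its own annihilator in $H_-^{-1/2}$ is $W_-$.
Hence $\psi\in C$ if and only if $u\in V_+^{1/2}$ and $\psi_-+g^*u\in W_-$.
This is \eqref{bad}. In particular $B,C\subset H^{1/2}$, and $B$ is elliptic.

Conversely, let $B,C\subset H^{1/2}$. By the closed graph theorem, there is $c>0$ with
\[
  \|\phi\|_{1/2}\le c\,\big(\|Q_-\phi\|_{1/2}+\|Q_+\phi\|_{-1/2}\big)\qquad\text{for all }\phi\in B .
\]
Let $B'\subset B$ consist of those $\phi$ whose Fourier coefficients vanish for $|\lambda_j|\le2c$.
This subspace is closed and of finite codimension.
On $B'$ we have $\|Q_+\phi\|_{-1/2}\le\|\phi\|_{1/2}/(2c)$,
and hence $\|\phi\|_{1/2}\le2c\,\|Q_-\phi\|_{1/2}$.
It follows that $Q_-:B\to H_-^{1/2}$ has finite-dimensional kernel and closed image.
The same holds for $Q_+:C\to H_+^{1/2}$. Denote the two kernels by
\[
  W_+:=B\cap H_+^{-1/2},\qquad W_-:=C\cap H_-^{-1/2}.
\]
They lie in $H^{1/2}$. Let $V_\pm$ be the orthogonal complement of $W_\pm$ in $H^0_\pm$,
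and let $\pi_\pm$ be the orthogonal projection of $H^0$ onto $V_\pm$.
Then $\pi_\pm(H^{1/2})=V_\pm^{1/2}$, so $V_\pm^{1/2}$ is dense in $V_\pm$.

An element of $H_-^{-1/2}$ annihilates $Q_-B$ if and only if it annihilates $B$,
that is, if and only if it lies in $W_-$.
Since $Q_-B$ is closed, we conclude that $Q_-B=V_-^{1/2}$.
The elements of $B$ lying over a given $v\in V_-^{1/2}$ form a coset of $W_+$.
Exactly one of them is orthogonal to $W_+$; call it $v+gv$.
This defines a linear map $g:V_-^{1/2}\to V_+^{1/2}$ for which \eqref{bell} holds.
By symmetry, there is a linear map $h:V_+^{1/2}\to V_-^{1/2}$
with $u-hu\in C$ for all $u\in V_+^{1/2}$. As $C$ annihilates $B$,
\[
  0=(v+gv,u-hu)=(gv,u)-(v,hu).
\]
So $G:=g\pi_-+h\pi_+$ maps $H^{1/2}$ to itself and is symmetric for the $L^2$-product.
By Lemma~\ref{KL}, it extends to a bounded selfadjoint operator on $H^0$.
By density, the extension maps $V_\mp$ to $V_\pm$.
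Its restriction to $V_-$ is the required bounded extension of $g$,
and its restriction to $V_+$ is $g^*$, which thus extends $h$.
\end{proof}

\subsection{Boundary regularity}\label{susereg}

\begin{proof}[Proof of Theorem~\ref{treg}]
Let $B$ be $m$-regular. Apply \eqref{cB} with $k=m$ to $\phi\in W_+$
and to $\phi=v+gv$ with $v\in V_-^{m+1/2}$.
Here $Q_-\phi$ equals $0$ and $v$, respectively.
We get $W_+\subset H^{m+1/2}$ and $gv\in V_+^{m+1/2}$.
By \eqref{bad}, the other half of \eqref{mreg} follows in the same way from \eqref{cC}.

Conversely, assume \eqref{mreg}. The orthogonal projections $\pi_\pm$ onto $V_\pm$
preserve $H^{m+1/2}$, because $Q_\pm$ and the orthogonal projections onto $W_\pm$ do.
Hence so does the bounded selfadjoint operator $G=g\pi_-+g^*\pi_+$ on $H^0$.
By Lemma~\ref{KL}, $G$ preserves $H^{k+1/2}$ for $0\le k\le m$.
Every $\phi\in B$ lies in $Q_-\phi+GQ_-\phi+W_+$, by \eqref{bell},
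and every $\psi\in C$ lies in $Q_+\psi-GQ_+\psi+W_-$, by \eqref{bad}.
This gives \eqref{cB} and \eqref{cC}.
\end{proof}

\appendix

\section{A functional analytic fact}

\begin{lemma}\label{KL}
Let $s>0$, and let $G:H^s\to H^s$ be a linear map with $(G\phi,\psi)=(\phi,G\psi)$
for all $\phi,\psi\in H^s$. Then $G$ has a unique bounded extension to $H^0$.
This extension is selfadjoint and preserves $H^\theta$ for $0\le\theta\le s$.
\end{lemma}

\begin{proof}
By symmetry, $G$ has closed graph in $H^s\times H^s$. Let $c$ be its operator norm on $H^s$.
Let $\phi$ and $\psi$ be finite linear combinations of the $\phi_j$ with
$\|\phi\|_0=\|\psi\|_0=1$. With the $L^2$-product antilinear in the second slot, put
\[
  f(z):=\big(G|A|^{-z}\phi,\,|A|^{\bar z}\psi\big)=\big(|A|^{-z}\phi,\,G|A|^{\bar z}\psi\big).
\]
This is a finite sum of exponentials with real frequencies,
so it is entire and bounded on vertical strips.
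Use the pairing of $H^s$ with $H^{-s}$.
The first expression gives $|f|\le c$ on $\Re z=s$, and the second gives $|f|\le c$ on $\Re z=-s$.
By the three lines theorem, $|f(\theta)|\le c$.
Taking the supremum over $\psi$ yields $\|G|A|^{-\theta}\phi\|_\theta\le c$.
Thus $\|Gu\|_\theta\le c\|u\|_\theta$ for all finite linear combinations $u$ of the $\phi_j$.
These are dense in $H^0$, $H^\theta$, and $H^s$, and the assertions follow.
\end{proof}

\end{document}
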